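\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GaL}{\Gamma\mathrm{L}}
\newcommand{\ov}{\overline}
\def \<{\langle }
\def \>{\rangle }

\title{A characterization of blocks with a symmetric stable center}
\author{Claude}
\date{Autonomous unpublished manuscript}

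\begin{document}

\maketitle

\begin{abstract}
We prove that the stable center of a $p$-block $B$ of a finite group is symmetric if and only if $B$ has abelian defect groups and every nontrivial $B$-subsection has only one simple module. For $p=2$ we deduce that this happens precisely when the defect groups are abelian and the inertial quotient acts freely, which was shown by Kessar--Linckelmann for principal blocks. An example shows that the latter characterization is false for $p=3$.
\end{abstract}

\bigskip

\textit{\textbf{Keywords:} Blocks of finite groups, stable center, saturated fusion systems, linear groups}

\section{Introduction}

The purpose of this note is to decide which blocks of finite groups have a symmetric stable center. Our references for fusion systems and for blocks are \cite{AKO} and \cite{Li}. Throughout, $k$ is an algebraically closed field of characteristic $p>0$, $G$ is a finite group, and $B$ is a block of $kG$ with defect group $D\neq 1$ and inertial quotient $E$. We write $l(b)$ for the number of simple modules of a block $b$. The \textit{stable center} of $B$ is the algebra $\ov{Z}(B)=Z(B)/\Tr_1^G(B)$. Our main result holds for all primes.

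\begin{theorem}\label{main}
The algebra $\ov{Z}(B)$ is symmetric if and only if $D$ is abelian and $l(b)=1$ for every $B$-subsection $(u,b)$ with $u\neq 1$. In this case $\ov{Z}(B)\cong (kD)^E$.
\end{theorem}

Okuyama--Tsushima \cite{OT} showed that $Z(B)$ itself is symmetric exactly when $B$ is nilpotent and $D$ is abelian. Kessar--Linckelmann \cite[Theorems~1.1, 1.2]{KL} proved that $\ov{Z}(B)$ is symmetric if $D$ is abelian and $E$ acts freely on $D\setminus\{1\}$, and that both conditions are necessary if $B$ is the principal block. This raised the question whether they are necessary for arbitrary blocks. Henke \cite[Corollary~3]{He} obtained the first condition for $p=2$. She deduced it from her theorem that a $2$-group is abelian if it carries a saturated fusion system in which all elements are conjugate into the center. As she notes, that theorem fails for $p=3,5,7$. Theorem~\ref{main} shows that the first condition is nevertheless necessary at every prime. Concerning the second condition, we prove:

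\begin{theorem}\label{free}
Suppose $\ov{Z}(B)$ is symmetric and $E$ does not act freely on $D\setminus\{1\}$. Then $E$ has even order, and $D$ is elementary abelian and simple as an $\FF_pE$-module.
\end{theorem}

Since $E$ is a $p'$-group, this gives the full converse for $2$-blocks.

\begin{corollary}\label{two}
If $p=2$, the following are equivalent:
\begin{itemize}
\item[(a)] $\ov{Z}(B)$ is symmetric.
\item[(b)] $D$ is abelian and $E$ acts freely on $D\setminus\{1\}$.
\item[(c)] There is a stable equivalence of Morita type between $B$ and $k[A\rtimes T]$, for an abelian $2$-group $A\neq 1$ and a group $T$ acting freely on $A\setminus\{1\}$.
\end{itemize}
\end{corollary}

The exception in Theorem~\ref{free} does occur. So the characterization of Kessar--Linckelmann does not extend to all blocks, even among solvable groups.

\begin{theorem}\label{example}
Let $p=3$ and $G=M_2(\FF_3)\rtimes(Q_8\times Q_8)$, where the two copies of $Q_8\leq \SL_2(3)$ act on the additive group $M_2(\FF_3)$ by left and right multiplication. The non-principal block of $kG$ has a symmetric stable center, but its inertial quotient $Q_8\circ Q_8$ does not act freely on the nontrivial elements of its defect group $C_3^4$.
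\end{theorem}

For odd $p$ we have not listed the irreducible linear groups of even order which can arise in Theorem~\ref{free}. The group in Theorem~\ref{example} is the only one we know.

\smallskip

Our proofs depend on the classification of finite simple groups. They use the recent theorem of Jiang--Zhang--Zhou \cite[Theorem~1.3]{JZZ} that the blockwise Alperin weight conjecture holds for blocks with one simple module. For odd $p$ we apply it to the automizer of a largest centralizer of a noncentral element of $D$. Results of Navarro--Tiep \cite{NT} and Giudici--Liebeck--Praeger--Saxl--Tiep \cite{GLPST} then reduce Theorem~\ref{main} to one configuration at the prime $3$ and to the blocks studied by H\'ethelyi--Kessar--K\"ulshammer--Sambale \cite{HKKS}.

\section{Proofs}

Fix a maximal $B$-subpair $(D,e_D)$ and let $\F$ be the associated saturated fusion system on $D$, so that $E=\Out_\F(D)$. For $Q\leq D$ let $e_Q$ be the block of $kC_G(Q)$ with $(Q,e_Q)\leq (D,e_D)$, and put $b_u:=e_{\<u\>}$. The subsection $(u,b_u)$ is major if and only if $u$ is $\F$-conjugate into $Z(D)$. We write $T_v$ for the stabilizer of $v$ in a group $T$, and $Y^\#$ for the set of nontrivial elements of a group $Y$.

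\begin{definition}
Let $T$ be a finite group and $\alpha\in H^2(T,k^\times)$, and let $\{\hat t\}$ be the standard basis of the twisted group algebra $k_\alpha T$. For commuting $s,t\in T$ define $\alpha_s(t)\in k^\times$ by $\hat t^{-1}\hat s\hat t=\alpha_s(t)\hat s$. This expression is multiplicative in $s$ and in $t$, it is invariant under conjugation, and $\alpha_s(s)=1$. An element $s$ of a subgroup $X\leq T$ is \textit{$\alpha$-regular in $X$} if $\alpha_s$ is trivial on $C_X(s)$. A $p'$-subgroup $X$ is \textit{nondegenerate} if $k_\alpha X$ is a simple algebra, or equivalently, if $1$ is the only element which is $\alpha$-regular in $X$. A nontrivial group with trivial Schur multiplier is never nondegenerate.
\end{definition}

The necessity part of the first lemma goes back to \cite[Section~3]{KL}. We include the argument.

\begin{lemma}\label{crit}
The algebra $\ov{Z}(B)$ is symmetric if and only if $(u,b_u)$ is major and $l(b_u)=1$ for all $u\in D^\#$. In this case $\ov{Z}(B)\cong(kZ(D))^E$.
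\end{lemma}

\begin{proof}
Every element of $Z(B)$ is a relative trace from $D$, and $Z(kC_G(D)e_D)=kZ(D)e_D$. Hence $z\mapsto\Br_D(z)e_D$ induces a surjection $\pi:\ov{Z}(B)\to(kZ(D))^E$. As $E$ is a $p'$-group, the coefficient of $1$ is a symmetrizing form on $(kZ(D))^E$.

The dimension of $\Tr_1^G(B)$ is the rank modulo $p$ of the Cartan matrix $C$ of $B$; see \cite{LZZ}. This rank is less than $l(B)$, since $|D|$ is an elementary divisor of $C$. Let $u$ run over representatives of the $\F$-classes in $D^\#$. Brauer's formula $\dim Z(B)=l(B)+\sum_u l(b_u)$ gives
\begin{equation}\label{dim}
\dim\ov{Z}(B)\;\geq\;1+\sum_u l(b_u)\;\geq\;\dim (kZ(D))^E,
\end{equation}
because the last term is the number of $\F$-classes meeting $Z(D)$. The second inequality is an equality exactly under the stated condition on subsections. Under this condition $\det C=|D|$ by a theorem of Fujii \cite[Corollary~1]{Fu}. So the first inequality is an equality too, and $\pi$ is an isomorphism.

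Conversely, suppose the local algebra $\ov{Z}(B)$ is symmetric, so that its socle is simple. The sum $\sigma$ of all $p$-elements of $G$ lies in the socle of $kG$, so $\sigma 1_B$ maps into the socle of $\ov{Z}(B)$. The characters of $e_D$ vanish on the $p$-elements outside $Z(D)$. Hence $\Br_D(\sigma)e_D=\sum_{z\in Z(D)}ze_D\neq 0$. It follows that $\pi$ is injective, and equality holds throughout (\ref{dim}).
\end{proof}

\begin{lemma}\label{weights}
Suppose $\ov{Z}(B)$ is symmetric. Let $Q\leq D$ be $\F$-centric, put $H:=\Out_\F(Q)$, and let $\alpha\in H^2(H,k^\times)$ be the K\"ulshammer--Puig class. Let $u\in Z(Q)^\#$.
\begin{itemize}
\item[(a)] If $Q\neq D$, then $k_\alpha H_u$ has no projective simple module.
\item[(b)] If $Q=D$, then $H_u$ is nondegenerate.
\end{itemize}
\end{lemma}

\begin{proof}
The pair $(Q,e_Q)$ is a $b_u$-subpair, and its normalizer in $C_G(u)$ is the preimage of $H_u$ in $N_G(Q,e_Q)$. By Clifford theory, the projective simple $k_\alpha H_u$-modules correspond to the weights of $b_u$ at this subpair; see \cite[Section~IV.5]{AKO}. By Lemma~\ref{crit} we have $l(b_u)=1$, so $b_u$ has only one conjugacy class of weights by \cite[Theorem~1.3]{JZZ}. Every block has a weight at its defect group, and the defect groups of $b_u$ have order $|D|$. Both assertions follow.
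\end{proof}

In the next two lemmas $p$ is odd, $T$ is a finite group acting on a finite abelian $p$-group $Y$, and $P\in\Syl_p(T)$. We assume that
\begin{equation}\label{star}
\tag{$*$}
P\neq 1\quad\mbox{and}\quad C_Y(x)=C_Y(P)\neq Y\mbox{ for all }x\in P^\#.
\end{equation}
In particular $C_T(Y)$ is a $p'$-group.

\begin{lemma}\label{list}
Suppose $T=O^{p'}(T)$ is faithful and irreducible on $Y$, and all orbits of $T$ on $Y$ have length prime to $p$.
\begin{itemize}
\item[(a)] If $|P|>p$, then $T=\SL_2(q)$ for a power $q$ of $p$, or $p=3$ and $T=M_{11}$.
\item[(b)] If no element of order $p$ has a Jordan block of size $p$ on $Y$, then $T$ is transitive on $Y^\#$, or $p=3$ and $T=\SL_2(5)$ acts naturally on $Y=\FF_9^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose $T$ preserves a system of imprimitivity. As $T=O^{p'}(T)$, some summand $Y_1$ is not $P$-invariant. If $x\in P^\#$ stabilized $Y_1$, then $1\neq C_{Y_1}(x)\leq C_Y(P)$, and $P$ would stabilize $Y_1$. So $Y$ has a nonzero free $\FF_pP$-summand. The same holds if $T\leq\GaL_1(|Y|)$, by the normal basis theorem. In both cases (\ref{star}) forces $|P|=p$, and there is a Jordan block of size $p$.

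In the remaining cases $T$ is primitive, and \cite[Theorem~1]{GLPST} says that either $T$ is transitive on $Y^\#$, or $p=3$ and $T$ has a normal subgroup $\SL_2(5)\leq\GL_2(9)$, $\mathrm{PSL}_2(11)\leq\GL_5(3)$ or $M_{11}\leq\GL_5(3)$. As $T=O^{p'}(T)$, it then equals this subgroup. The first two groups have Sylow $3$-subgroups of order $3$. The last two contain $A_4$, so they have an element of order $3$ with a Jordan block of size $3$. This proves (b).

For (a) we may now assume that $T$ is transitive and $|P|>p$. By Hering's theorem \cite[Appendix~1]{Lie}, $T$ has a normal subgroup $\SL_n(q)$ or $\Sp_n(q)$ with $n\geq 2$, acting naturally. So $P$ contains an $\FF_q$-transvection, and by (\ref{star}) it centralizes an $\FF_q$-hyperplane. This forces $n=2$ and $P\leq\SL_2(q)$.
\end{proof}

\begin{lemma}\label{good}
Let $\beta\in H^2(T,k^\times)$, and call $v\in Y$ \emph{good} if $k_\beta T_v$ has a projective simple module.
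\begin{itemize}
\item[(a)] Some element of $Y$ is good.
\item[(b)] If no element of $Y^\#$ is good, then $O^{p'}(T)$ acts irreducibly on $Y$, with orbits of length prime to $p$. In particular, $Y$ is elementary abelian.
\end{itemize}
\end{lemma}

\begin{proof}
Passing to a normal subgroup of $p'$-index does not change the set of good elements, so we may assume $T=O^{p'}(T)$. If $v$ is not good, then $p$ divides $|T_v|$. So by (\ref{star}), $T_v$ contains a Sylow $p$-subgroup of $T$.

\smallskip

(a) Take a counterexample with $|T|+|Y|$ minimal. Suppose $1<U<Y$ is $T$-invariant. By minimality $P$ centralizes $U$, and hence so does $T$. For $y\in Y$, the map $g\mapsto[y,g]$ is then a homomorphism $T_{yU}\to U$. It vanishes on a Sylow $p$-subgroup, so $T_{yU}=T_y$. Thus $Y/U$ satisfies (\ref{star}) and has no good element, contrary to minimality. So $T$ is irreducible on $Y$.

Put $C:=C_T(Y)$, let $\theta$ be a simple $k_\beta C$-module, and set $T^*:=T_\theta/C$. Clifford theory gives $\gamma\in H^2(T^*,k^\times)$ such that each $k_\gamma T^*_v$ is Morita equivalent to a direct factor of $k_\beta T_v$. So no element is good for $(T^*,\gamma)$. In particular $p$ divides $|T^*|$, and $T^*$ satisfies (\ref{star}). Hence $C=1$ by minimality.

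If $|P|>p$, then $T$ is $\SL_2(q)$ or $M_{11}$ by Lemma~\ref{list}(a). In both cases $H^2(T,k^\times)=0$, and $T$ has a character of defect zero, of degree $q$ or $45$ respectively. Then $1\in Y$ is good. So $|P|=p$.

Realize $\beta$ by a central extension $\hat T$ of $T$ by a $p'$-group $Z_0$ and a linear character $\lambda$ of $Z_0$. Let $Y^*$ be the dual group of $Y$. The irreducible characters of $Y^*\rtimes\hat T$ over $\lambda$ have degrees $|T:T_v|\psi(1)$, where $v\in Y$ and $\psi$ is an irreducible character of $\hat T_v$ over $\lambda$. These degrees are prime to $p$, since $|T_v|_p=p$ and no $\psi$ has defect zero. Now \cite[Theorem~A]{NT} states that if $N\unlhd\Gamma$, $\lambda$ is an irreducible character of $N$, and $p\nmid\chi(1)/\lambda(1)$ for all irreducible characters $\chi$ of $\Gamma$ over $\lambda$, then $\Gamma/N$ has abelian Sylow $p$-subgroups. So $P$ centralizes $Y^*$, contradicting (\ref{star}).

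\smallskip

(b) Suppose $1<U<Y$ is $T$-invariant. Let $y\in Y\setminus U$ and $X:=T_{yU}$. The action of $X$ on $yU$ defines a class in $H^1(X,U)$. This class is zero, because $T_y$ contains a Sylow $p$-subgroup of $X$. So we may choose $y$ in its coset to be fixed by $X$, and then $T_{yu}=X_u$ for all $u\in U$. Hence no element of $U$ is good for $X$. By (a), a Sylow $p$-subgroup of $X$, which is a Sylow $p$-subgroup of $T$, centralizes $U$. So $T_u=T$ for $u\in U^\#$. Then $1$ is not good for $T$ either, contradicting (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $D$ is abelian, all $B$-subsections are major. So by Lemma~\ref{crit} it suffices to show that $D$ is abelian when $\ov{Z}(B)$ is symmetric. Suppose not, and put $Z:=Z(D)$. By Lemma~\ref{crit}, every element of $D$ is $\F$-conjugate into $Z$. So $p$ is odd by \cite[Theorem~1]{He}.

Among the centralizers in $D$ of elements of $D\setminus Z$, choose $Q$ with $|Q|$ maximal, and subject to this with $|N_D(Q)|$ maximal. Put $Y:=Z(Q)>Z$, $H:=\Out_\F(Q)$ and $P:=\Out_D(Q)$. Let $T$ be the group induced by $O^{p'}(H)$ on $Y$.

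\smallskip

\noindent{\em Step~1:} We show that $D$ has exponent $p$, that $T$ is irreducible on $Y$, and that either $T$ is transitive on $Y^\#$, or $p=3$, $T=\SL_2(5)$ and $Y=\FF_9^2$.

If $Q'$ is $\F$-conjugate to $Q$, then $|Z(Q')|>|Z|$, and maximality gives $C_D(y)=Q'$ for all $y\in Z(Q')\setminus Z$. Hence $Q$ is $\F$-centric and fully normalized. So $P\cong N_D(Q)/Q$ is a nontrivial Sylow $p$-subgroup of $H$, and $C_Y(x)=Z$ for all $x\in P^\#$. Thus (\ref{star}) holds for $H$. By Lemmas~\ref{weights}(a) and \ref{good}(b), $T$ is irreducible on $Y$ with orbits of length prime to $p$. In particular $Z\leq Y$ has exponent $p$, and therefore so does $D$. For $g\in N_D(Q)$ and $y\in Y$, the relations $(gy)^p=g^p=1$ show that $(g-1)^{p-1}$ annihilates $Y$. Now apply Lemma~\ref{list}(b).

\smallskip

\noindent{\em Step~2:} We show that $T$ is not transitive on $Y^\#$.

Otherwise all nontrivial elements of $D$ are $\F$-conjugate. By the main theorem of \cite{HKKS}, a block with this property has defect groups which are elementary abelian or extraspecial of order $p^3$. So $D\cong p^{1+2}_+$. Thus $E\leq\GL(D/Z)=\GL_2(p)$, and $E$ acts on $Z$ by the determinant.

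Any of the $p+1$ maximal subgroups of $D$ can serve as $Q$, so $\Aut_\F(Q)$ contains $\SL_2(p)$ for each of them. By the extension axiom, inversion of $Q$ extends to an element of $\Aut_\F(D)$. Its image in $E$ has determinant $-1$, so it is a reflection with $(-1)$-eigenspace $Q/Z$. Multiplying two such reflections shows that $E_z=E\cap\SL_2(p)$ is nontrivial for $z\in Z^\#$. This is a $p'$-subgroup of $\SL_2(p)$, so its Sylow subgroups are cyclic or generalized quaternion, and its Schur multiplier is trivial. This contradicts Lemma~\ref{weights}(b).

\smallskip

\noindent{\em Step~3:} We show that $|D:Q|=3$, and that $y\mapsto[y,x]$ induces an isomorphism $Y/Z\to Z$ for every $x\in D\setminus Q$.

By Steps~1 and 2, $P$ has order $3$ and is generated by an $\FF_9$-transvection of $Y$. So $|Z|=9$, and the second claim follows from the first. For $y\in Z_2(D)\setminus Z$, the subgroup $C_D(y)$ is normal of index at most $|Z|=9$. So $|D:Q|\leq 9$. If equality held, $Q$ would be normal by its choice, giving $|P|=9$.

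\smallskip

\noindent{\em Step~4:} We show that every $\F$-essential subgroup $R$ contains $Y$.

Put $V:=Z(R)\geq Z$. By Step~3, $[R,Y]\leq Z$, so $Y$ normalizes $R$ and centralizes $R/V$. Suppose $Y\not\leq R$. If $Y$ centralized $V$, then $\Aut_Y(R)\leq O_3(\Aut_\F(R))=\Inn(R)$, and so $Y\leq R$. Hence $V_0:=V\cap Q$ is a hyperplane of $V$ containing $Z$. By Step~3, for each $c\in Z^\#$ some element of $Y$ induces on $V$ a transvection with axis $V_0$ and center $\<c\>$.

Let $h\in\Aut_\F(R)$. As $|Z|=9$, both $Z\cap V_0^h$ and $Z^h\cap V_0$ are nontrivial. So there are $a\in\Aut_Y(R)$ and $b\in\Aut_Y(R)^h$ inducing transvections on $V$ whose centers lie in both axes. Then $a$ and $b$ commute on $V$ and centralize $R/V$, so $\<a,b\>$ is a $3$-group. Let $M$ be a strongly $3$-embedded subgroup of $\Out_\F(R)$ containing $\Out_D(R)$. The images of $a$ and $b$ are nontrivial elements of $M$ and $M^h$ which generate a $3$-group. Hence the image of $h$ lies in $M$. This is absurd, as $h$ was arbitrary.

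\smallskip

\noindent{\em Step~5:} We obtain a contradiction.

A group of exponent $3$ has class at most $3$ and satisfies $[a,b,c]=[b,c,a]$; see \cite[III.6]{Hu}. Let $R$ be $\F$-essential, and let $r\in R$, $g\in N_D(R)$ and $h\in\Aut_\F(R)$. We claim that $a:=[r,g]$ centralizes $Y^h$. Otherwise $[Y^h,a]=Z^h$ by Steps~3 and 4. Since $a\in D'\leq Z_2(D)$, this gives $Z^h=Z$. But then $[y,r]\in Z$ for all $y\in Y^h$, and so $[a,y]=[y,r,g]=1$. This proves the claim.

Thus $\Aut_D(R)$ centralizes $R/R_0$, where $R_0:=\bigcap_h C_R(Y^h)$ is an $\Aut_\F(R)$-invariant subgroup of $R\cap Q$. It follows that $O^{3'}(\Aut_\F(R))$ centralizes $R/R_0$ and normalizes $R\cap Q$. The same applies to $Q^\gamma$ for all $\gamma\in\Aut_\F(D)$. By Alperin's fusion theorem \cite[I.3.5]{AKO} and the Frattini argument, $\F$ is generated by $\Aut_\F(D)$ and the groups $O^{3'}(\Aut_\F(R))$ with $R$ essential. So $\bigcap_\gamma Q^\gamma$ is a proper strongly closed subgroup of $D$ containing $Z$. This is impossible, as every element of $D$ is $\F$-conjugate into $Z$.
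\end{proof}

The next lemma is the main tool for Theorem~\ref{free}. Its last assertion should be compared with the theorem of Puig--Watanabe \cite{PW} on blocks with abelian defect groups all of whose Brauer correspondents have one simple module.

\begin{lemma}\label{linear}
Let $X$ be a $p'$-group which is nondegenerate for $\alpha$ and acts nontrivially on a finite abelian $p$-group $U$. Then there are $s\in X^\#$ and a proper subgroup $U_0$ of $C_U(s)$ such that $s$ is $\alpha$-regular in $X_u$ for all $u\in C_U(s)\setminus U_0$. In particular, some $X_u$ is not nondegenerate.
\end{lemma}

\begin{proof}
Let $X$ act on $k_\alpha X$ by conjugation. The unique irreducible $\alpha$-character of $X$ has degree $|X|^{1/2}$ and vanishes on $X^\#$, so this module is the regular module. It is also the direct sum of the modules $\operatorname{Ind}_{C_X(s)}^X\alpha_s$, where $s$ runs over class representatives, and the summand for $s=1$ is trivial. By coprime action, the $kX$-module $\Hom(U,k^+)$ has a nontrivial simple summand. So by Frobenius reciprocity there are $s\neq 1$ and a nonzero $f\in\Hom(U,k^+)$ on which $C_X(s)$ acts through $\alpha_s$. As $\alpha_s(s)=1$, the map $f$ vanishes on $[U,s]$, so it is nonzero on $C_U(s)$. If $f(u)\neq 0$, every element of $C_X(s)$ fixing $u$ lies in the kernel of $\alpha_s$. Take $U_0:=C_U(s)\cap\ker f$.
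\end{proof}

\begin{proof}[Proof of Theorem~\ref{free}]
By Theorem~\ref{main}, $D$ is abelian. We write it additively. The $p'$-group $E$ acts faithfully on $D$, and by Lemma~\ref{weights}(b), $E_v$ is nondegenerate for all $v\neq 0$. By hypothesis, some such $E_v$ is nontrivial.

\smallskip

\noindent{\em Step~1:} We show that $D$ is a simple $\FF_pE$-module.

Let $0<U<D$ be $E$-invariant and $y\in D\setminus U$. By coprime action, the stabilizer $X$ of $y+U$ fixes some $y'\in y+U$. Then $X_u=E_{y'+u}$ is nondegenerate for all $u\in U$. So $X$ centralizes $U$ by Lemma~\ref{linear}. Thus $E_y\leq C_E(U)$ for all $y\notin U$.

Suppose $D=U\oplus U'$ with $U,U'$ nonzero and $E$-invariant. For nonzero $u\in U$ and $u'\in U'$ we get $E_u\leq C_E(U')\leq E_{u'}\leq C_E(U)$. So $E_u=1$ and $C_E(U)=1$, and $E$ acts freely, a contradiction. Hence $D$ is indecomposable, and so homocyclic by \cite[5.2.2]{Go}. Suppose $U:=\Omega_1(D)$ is proper. Then $C_E(U)=1$, so $C_D(s)\leq U$ for all $s\in E^\#$. As $C_D(s)$ is a direct summand of $D$, it is zero, again a contradiction. So $D$ is elementary abelian, and simple by Maschke's theorem.

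\smallskip

Assume from now on that $E$ has odd order.

\smallskip

\noindent{\em Step~2:} We show that $E$ is primitive on $D$.

Suppose $E$ permutes the summands of $D=V_1\oplus\dots\oplus V_n$ transitively, where $n\geq 2$. Let $0\neq v\in V_1$, and put $X:=E_v$ and $U:=V_2\oplus\dots\oplus V_n$. Suppose $X$ acts nontrivially on $U$, and take $s$ and $U_0$ as in Lemma~\ref{linear}. The group $C_U(s)$ is generated by vectors supported on a single $\<s\>$-orbit of summands, so one such vector $u$ lies outside $U_0$. An element of $C_E(s)$ fixing $v+u$ permutes the two $\<s\>$-orbits in the support of $v+u$. Having odd order, it fixes both, and so it lies in $X_u$. Hence $s$ is $\alpha$-regular in $E_{v+u}$, a contradiction.

So $X$ centralizes $U$. If $V_1^g=V_2$, then $X^g$ centralizes every $V_i$ with $i\neq 2$. Thus $X^g\leq X$, and $X^g$ centralizes $V_2$ as well. Hence $E_v=1$ for every nonzero $v$ lying in a summand.

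Now let $s\in E$ be of prime order with $C_D(s)\neq 0$, and choose $0\neq w\in C_D(s)$ supported on one $\<s\>$-orbit of summands. Then $E_w$ permutes this orbit semiregularly. So $E_w=\<s\>$, which is not nondegenerate.

\smallskip

\noindent{\em Step~3:} We construct an element with a small centralizer.

The group $E$ is solvable, and by Step~2 its abelian normal subgroups are cyclic. So the Fitting subgroup $L$ of $E$ has the following structure; see \cite[Section~1]{MW}. It is a central product of the cyclic group $Z:=Z(L)$ and of extraspecial groups $R_1,\dots,R_n\unlhd E$ of odd prime exponent. The quotient $L/Z$ is the direct product of the chief factors $M_i:=R_i/Z(R_i)$, and $A:=C_E(Z)$ satisfies $C_A(L/Z)=L$. Moreover $Z$ generates a field $\FF_q$ of endomorphisms of $D$. The group $E$ acts $\FF_q$-semilinearly, and $A$ is the subgroup of linear elements. If $n=0$, then $A=Z$, so each $E_v$ with $v\neq 0$ is cyclic and hence trivial. So $n\geq 1$.

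The group $E$ preserves the commutator form on $M_i$ up to scalars of odd order, and $A$ preserves it exactly. Dividing by the odd-order square roots of these scalars, we obtain an irreducible subgroup of odd order of $\Sp(M_i)$ which contains the image of $A$. By a theorem of Espuelas \cite{Es}, an irreducible group of odd order preserving a nondegenerate symplectic form over a finite field of odd characteristic has a regular orbit on vectors. So there is $s_i\in R_i\setminus Z(R_i)$ whose image in $M_i$ has stabilizer $C_A(M_i)$ in $A$. Put $s:=s_1\cdots s_n$. Then $C_A(s)\leq L$, and $|s|$ is the product of the distinct primes dividing $|L:Z|$. Define the integer $c$ by $|L:Z|=c^2|s|^2$.

\smallskip

\noindent{\em Step~4:} We show that $c>1$.

Otherwise $|M_i|=\ell_i^2$ for distinct primes $\ell_i$. An irreducible subgroup of odd order of $\GL_2(\ell_i)$ is cyclic and acts freely on nonzero vectors. So $E/L$ is abelian, and $C_E(s_1)$ centralizes $M_1$. The latter gives $C_E(s_1)=\<s_1\>C_E(R_1)$.

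The rule $t\mapsto(r\mapsto\alpha_r(t))$ defines an $E$-equivariant homomorphism from $C_E(R_1)$ to $\Hom(R_1,k^\times)$, which is a simple module of order $\ell_1^2$. But no chief factor of $E$ inside $C_E(R_1)$ has this order, because $E/L$ is abelian, $C_L(R_1)/Z$ is an $\ell_1'$-group and $Z$ is cyclic. So the homomorphism is trivial, and $s_1$ is $\alpha$-regular in $E$. As $s_1$ is conjugate to each element of $s_1Z(R_1)$, it fixes a nonzero vector. This is a contradiction.

\smallskip

\noindent{\em Step~5:} We find $w\neq 0$ with $C_{E_w}(s)=\<s\>$. Then $s$ is $\alpha$-regular in $E_w$, and this contradiction completes the proof.

Put $W:=C_D(s)$ and $m:=\dim_{\FF_q}W$. As $s$ is conjugate to $s\zeta$ for every $\zeta\in Z$ with $\zeta^{|s|}=1$, we have $m>0$. The group $C:=C_E(s)/\<s\>$ acts on $W$. Its linear part $C_0:=C_L(s)/\<s\>$ is a central product of $Z$ and extraspecial groups of prime exponent, with $|C_0:Z|=c^2$. Hence $c$ divides $m$. Since $c$ has an odd prime divisor, which divides $q-1$, we have $m\geq 3$ and $q\geq 4$.

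We count the subgroups of prime order of $C$ which fix a nonzero vector of $W$. Those in $C_0$ are not contained in $Z$, so there are at most $\frac32(c^2-1)$ of them. The group $C/C_0$ embeds in the Galois group of $\FF_q$. Let $\rho$ be the number of primes dividing its order. There are at most $\rho|C_0|\leq\rho c^2(q-1)$ subgroups of prime order outside $C_0$. A subgroup of prime order $\ell$ of either kind fixes at most $q^{m/\ell}\leq q^{m/3}$ vectors of $W$. So it suffices to show that
$$N:=\tfrac32(m^2-1)+\rho m^2(q-1)<q^{2m/3}.$$
For $\rho=0$ this holds since $m\geq 3$ and $q\geq 4$. For $\rho>0$ we have $q\geq 2^{3^\rho}$, so $\rho+1\leq q^{1/3}$ and $N\leq m^2q^{4/3}$. It remains to check that $m^2<q^{(2m-4)/3}$. This is true if $q\geq 64$. Otherwise $q\in\{8,27,32\}$, every odd prime dividing $q-1$ is at least $7$, and so $m\geq 7$. The inequality is true in this case too.
\end{proof}

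\begin{proof}[Proof of Corollary~\ref{two}]
As $E$ has odd order, (a) implies (b) by Theorems~\ref{main} and \ref{free}. If (b) holds, a theorem of Puig \cite[6.8]{Pu} gives a stable equivalence of Morita type between $B$ and $k[D\rtimes E]$, so (c) holds. Finally, such equivalences preserve the stable center \cite{Br}, and the stable center of $k[A\rtimes T]$ is symmetric by \cite[Theorem~1.2]{KL}. So (c) implies (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{example}]
Put $D:=M_2(\FF_3)$ and $\Gamma:=Q_8\times Q_8$, where $(a,b)$ acts by $v\mapsto a^{-1}vb$. The kernel of this action is generated by $z:=(-1,-1)$, so $C_G(D)=D\times\<z\>$. Hence $kG$ has two blocks. The non-principal block $B$ is the one on which $z$ acts as $-1$. It has defect group $D$ and inertial quotient $E=\Gamma/\<z\>\cong Q_8\circ Q_8$.

Let $0\neq v\in D$. Then $C_G(v)=D\rtimes\Gamma_v$, and $l(b_v)$ is the number of simple $k\Gamma_v$-modules on which $z$ acts as $-1$. Suppose $v$ has rank one and $(a,b)\in\Gamma_v$. Then $a$ and $b$ both have an eigenvalue in $\FF_3$, which is not the case for elements of order $4$ in $\SL_2(3)$. So $\Gamma_v=\<z\>$ and $l(b_v)=1$. Suppose $v$ is invertible. Since $Q_8$ is normal in $\GL_2(3)$, we have
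$$\Gamma_v=\{(a,v^{-1}av):a\in Q_8\}\cong Q_8,$$
with center $\<z\>$. As $Q_8$ has just one faithful irreducible representation, again $l(b_v)=1$. So $\ov{Z}(B)$ is symmetric by Lemma~\ref{crit}. On the other hand, every invertible $v$ has a stabilizer of order $4$ in $E$.
\end{proof}

\end{document}
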